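\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title{Square Complexes for Rank Two Free-by-Cyclic Groups:\\ a Short Construction and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button and Kropholler state that every group $F_2\rtimes\Z$ acts properly and cocompactly on a CAT(0) square complex. We give a short construction of such an action, valid unless the monodromy is a hyperbolic matrix whose continued fraction period has only even terms. Some exception is necessary: we prove that the statement is false for the automorphism $x\mapsto y$, $y\mapsto yxy$. We end with a short proof of their theorem on SQ-universal generalised Baumslag-Solitar groups.
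\end{abstract}

\section{Introduction}

A geometric (that is, proper and cocompact) action on a CAT(0) cube complex has strong consequences for a group, especially in dimension 2. Gersten \cite{ger} found a group $F_3\rtimes\Z$ with no geometric action on any CAT(0) space. In rank 2, however, Brady \cite{br} built non-positively curved triangle complexes for all the groups $G_\phi=F_2\rtimes_\phi\Z$. The leading result of Button and Kropholler \cite{bk}, which develops unpublished work of Bridson and Lustig, asserts that squares can be used instead. This result is still in use (see for instance \cite{del}), and we know of no other proof and no correction.

It cannot be proved at full strength, because it is false. Theorem \ref{no} shows that
\[\langle x,y,t\mid txt^{-1}=y,\ tyt^{-1}=yxy\rangle\]
acts geometrically on no CAT(0) square complex.

In Section 2 we give a short proof of the part that survives. The argument of \cite{bk} assembles a block for each Nielsen move and then lets some cells degenerate. We write down the resulting complex directly, as a chain of circles with one rectangle for each term of a continued fraction, and one calculation checks all its links. This description also shows that the degeneration changes the fundamental group when every term is even. Apart from the example above, we do not decide which of these even monodromies admit some other square complex.

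Section 3 contains the counterexample. We rule out an action on a pair of trees by comparing translation lengths of conjugate elements, in the spirit of \cite{ger}. The surfaces of Floyd and Hatcher \cite{fh} guided this calculation. We then show that any square complex would give such an action. This uses Shepherd's method \cite{sh} of chopping halfspaces until they are one-ended. His statement does not bound the dimension, so we prove the version that we need. The last step imitates the checkerboard colouring of a right-angled ideal polyhedron (compare \cite{cdw}).

Section 4 is independent of the rest. It reproves the classification in \cite{bk} of the SQ-universal generalised Baumslag-Solitar groups, without assuming the Baumslag-Solitar case.

\section{Square complexes from continued fractions}

\subsection{Preliminaries}

A square complex is non-positively curved when its links have no circuit shorter than $2\pi$, and its universal cover is then CAT(0) \cite{bh}. By Nielsen's theorem $\mathrm{Out}(F_2)=\mathrm{GL}_2(\Z)$, so $G_\phi$ depends only on the conjugacy class of the matrix of $\phi$. We use the classical list of these classes. A matrix of infinite order is conjugate to one of
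\begin{equation}\label{nf}
\pm\begin{pmatrix}1&n\\0&1\end{pmatrix},\qquad
\pm\begin{pmatrix}0&1\\1&a_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&a_n\end{pmatrix}
\qquad(n\geq1,\ a_j\geq1),
\end{equation}
and is called parabolic or hyperbolic accordingly. The second form is Gauss reduction (see \cite{kar}): $a_1,\dots,a_n$ is a period of the continued fraction of the expanding slope.

\subsection{The construction}

\begin{thm}\label{yes}
The group $G_\phi$ acts freely and cocompactly on a \textnormal{CAT(0)} square complex if the matrix of $\phi$ has finite order, is parabolic, or is hyperbolic with some $a_j$ odd.
\end{thm}

\begin{proof}
It suffices to find a non-positively curved square complex $Z$ with $\pi_1Z=F_2$ and a free cocompact action of $\Z$ whose generator induces the given matrix on $H_1(Z)$. The quotient then has fundamental group $G_\phi$.

In the hyperbolic case, extend $(a_j)$ periodically to all $j\in\Z$. Take circles $C_j=\R/2\Z$ and identify $a_j\in C_j$ with $0\in C_{j+1}$. Form $Z$ by attaching rectangles $R_j=[0,2]\times[0,a_j]$, tiled by unit squares, as follows:
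\begin{align*}
(s,0)&\mapsto a_{j-1}+s\in C_{j-1}, & (0,u)&\mapsto -u\in C_j,\\
(s,a_j)&\mapsto s\in C_{j+1}, & (2,u)&\mapsto u\in C_j.
\end{align*}

Consider a vertex on the circles, and write $j^\pm$ for the two directions along $C_j$. The top corners of $R_j$ join $j^\pm$ to $(j+1)^\pm$, and the bottom corners of $R_{j+1}$ join $j^\pm$ to $(j+1)^\mp$. So the corners form a simple bipartite graph with edges of length $\pi/2$. The rest of the link consists of arcs of length $\pi$, each joining a pair $j^+,j^-$, and such a pair is not adjacent in this graph. Hence $Z$ is non-positively curved.

In the union of $C_i,\dots,C_k$ and $R_{i+1},\dots,R_{k-1}$, the first rectangle can be collapsed from its free side $C_i$, and the last from $C_k$. It follows that each inclusion $C_j\vee C_{j+1}\subset Z$ is a homotopy equivalence. The rectangle $R_j$ gives $[C_{j+1}]=[C_{j-1}]+a_j[C_j]$, so the shift $\sigma:j\mapsto j+n$ induces the product in \eqref{nf}. The involution $\iota$ that negates each circle and reflects each rectangle by $s\mapsto2-s$ induces $-I$. As some $a_j$ is odd, each vertex lies on only finitely many circles. Thus each of $\sigma$ and $\sigma\iota$ generates a free cocompact action.

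In the parabolic case, take the two-square presentation complex of $\langle r,s,u\mid rs=sr,\ ur=su\rangle$. Its link is simple and bipartite. With $x=rs^{-1}$ the relations become $rxr^{-1}=x$ and $rur^{-1}=xu$. Let $Z$ be the cover corresponding to $F(x,u)$, with deck transformation $\sigma$ given by $r$. The symmetry $r\leftrightarrow s$, $u\mapsto u^{-1}$ lifts to a map $\iota$ fixing the vertices of $Z$ and inducing $-I$. Use $\sigma^n$ or $\sigma^n\iota$.

Finally, a finite order class is induced by an automorphism of a finite graph $\Gamma$ \cite{cu}, and we take $Z=\Gamma\times\R$.
\end{proof}

If every $a_j$ is even, then all the circles share a vertex, which $\sigma$ fixes. The same problem occurs in case 3 of \cite[Section 2.3.1]{bk}. Flattening a square there at time $i$ identifies the vertices at times $i-1$ and $i+1$. That proof excludes a cylinder of flattened squares. But when all runs of equal Nielsen moves have even length, the crushed diagonals themselves close up to an essential loop.

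\section{A group with no square complex}

\subsection{Pairs of trees}

Say that $G$ \emph{acts freely on a pair of trees} if it acts on a disjoint union $T_1\sqcup T_2$ of two simplicial trees, possibly exchanging them, and no non-trivial element fixes a point in each. We write $\ell$ for translation length.

\begin{lem}\label{tree}
Let $g,h$ be isometries of a tree, with $g$ hyperbolic.
\begin{itemize}
\item[(i)] If $h$ is hyperbolic, there is a sign $\epsilon$ such that $\ell(g^{\epsilon m}h^n)\geq m\ell(g)+n\ell(h)$ for all $m,n\geq1$.
\item[(ii)] If $h$ and $ghg$ are elliptic, then $h$ fixes exactly one point of the axis of $g$, and $ghg$ fixes this point too.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is standard \cite[Section 1]{cm}: choose $\epsilon$ so that $g^\epsilon$ and $h$ translate in the same direction along any segment common to their axes.

For (ii), let $ghg$ fix $w$, and let $o$ be the projection of $w$ to the axis of $g$. The elliptic isometry $h$ sends $gw$ to $g^{-1}w$, so it fixes their midpoint $o$. It therefore maps $[o,go]$ onto $[o,g^{-1}o]$, which gives both claims.
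\end{proof}

\begin{prop}\label{notrees}
The group $G=\langle x,y,t\mid txt^{-1}=y,\ tyt^{-1}=yxy\rangle$ does not act freely on a pair of trees.
\end{prop}

\begin{proof}
Suppose that it does. Let $G^+$ be the subgroup preserving each tree, with length functions $\ell_1,\ell_2$. Put $x_j=t^jxt^{-j}$, so that $x_{j+1}=x_jx_{j-1}x_j$.

First suppose $x\in G^+$. As $t^2\in G^+$, on each tree $\ell(x_j)$ depends only on the parity of $j$. Hence
\[\ell(x_0x_1^2)=\ell(x_2)=\ell(x_0),\qquad \ell(x_0^{-2}x_1)=\ell(x_{-1})=\ell(x_1).\]
By Lemma \ref{tree}(i), $x_0$ and $x_1$ are not hyperbolic on the same tree. Each is hyperbolic on some tree, so on either tree we can choose $j$ with $x_j$ hyperbolic and $x_{j\pm1}$ elliptic.

By (ii), a unique point $o$ of the axis of $x_j$ is fixed by $x_{j-1}$, and $x_{j+1}$ also fixes $o$. Then $x_{j+2}=x_{j+1}x_jx_{j+1}$ moves $o$ by $\ell(x_j)=\ell(x_{j+2})$. So $o$ is a point of the axis of $x_{j+2}$ fixed by $x_{j+1}$. The only such point is $t^2o$. Thus $t^2$ fixes a point in each tree, a contradiction.

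Now suppose that $x$ exchanges the trees. Then $z=x_0^2$ and $u=x_0x_{-1}$ lie in $G^+$, and $\ell_1(z)=\ell_2(z)>0$. We have
\[tut^{-1}=uz,\qquad (xt)(z^{-1}u)(xt)^{-1}=u^{-1}.\]
One of $t$ and $xt$ lies in $G^+$. So one of $uz$ and $z^{-1}u$ has the same length as $u$ on each tree. The other, call it $w$, satisfies
\[\ell_1(w)+\ell_2(w)=\ell_1(u)+\ell_2(u).\]
But (i) gives $\ell_i(w)>\ell_i(u)$ whenever $\ell_i(u)>0$. Hence $u$ is elliptic on both trees, again a contradiction.
\end{proof}

\subsection{One-ended halfspaces}

We regard a halfspace $A$ of a CAT(0) square complex as a set of vertices, and also as the graph that they span. Write $A^*$ for its complement and $\partial A$ for the vertices of $A$ adjacent to $A^*$. Then $\partial A$ is a convex tree parallel to the hyperplane. A vertex outside the carrier is separated from it by a hyperplane, so
\begin{equation}\label{inner}
A\setminus\partial A\ \text{ is the union of the halfspaces }B\subsetneq A.
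\end{equation}

We use two standard tools.

\emph{Structure trees} \cite[Chapter II]{dd}. Let $H$ act on a connected graph in which two given vertices are separated by finitely many edges. Then the vertex set maps equivariantly to that of an $H$-tree, with the given vertices having distinct images. Each edge stabiliser of this tree preserves a finite non-empty set of edges of the graph.

\emph{Duality} \cite{sag}. Take a poset with an order-reversing involution $*$ such that $W$ and $W^*$ are never comparable. Two pairs $\{U,U^*\}$ and $\{W,W^*\}$ \emph{cross} if no member of one is comparable with a member of the other. If intervals are finite and no three pairs cross pairwise, then the poset is canonically the halfspace poset of a CAT(0) square complex, whose squares correspond to the crossings.

\begin{prop}\label{ends}
Let $G$ be torsion free and one-ended. If $G$ acts geometrically on a \textnormal{CAT(0)} square complex, then it does so on one in which
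\begin{itemize}
\item[(a)] any two halfspaces that meet have infinite intersection, and
\item[(b)] every halfspace is one-ended.
\end{itemize}
\end{prop}

\begin{proof}
For a free action on $X$, each halfspace stabiliser $G_A$ acts freely on a tree and so is free. Put $c(X)=\sum(\rk G_A)^2$, with one term for each orbit of hyperplanes. Passing to a subcomplex of $X/G$ with the same fundamental group does not increase $c$, since each hyperplane modulo $G_A$ is replaced by disjoint subgraphs of itself. Among geometric actions, minimise first $c(X)$ and then the number of cells of $X/G$. Then $X$ has no free faces.

\smallskip
\emph{Proof of (a).} Let $A$ meet $B$, and suppose there is a vertex $o\notin A\cup B$. At any vertex, the edges leading towards $o$ lie in a single cell. As there are no free faces, some edge leads away from $o$. Following such edges never leaves $A\cap B$, which is therefore infinite. In particular all halfspaces are infinite, and so is each $\partial A$, since $X$ is one-ended. If there is no such $o$, then $B^*\subsetneq A$, and $A\cap B\supset\partial A$ by \eqref{inner}.

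\smallskip
\emph{Cutting a halfspace into pieces.} Suppose that (b) fails for $A$. Colour its vertices red and blue, with infinitely many of each colour and finitely many mixed edges. If some halfspace $B\subsetneq A$ has infinitely many vertices of each colour, replace $A$ by $B$. This process stops, as only finitely many halfspaces inside $A$ contain a mixed edge.

Now each $B\subsetneq A$ has one colour apart from finitely many vertices, and only finitely many $B$ have any exceptional vertices. By (a), two such halfspaces that meet have the same main colour. Two that contain adjacent vertices must meet, since they are not complementary. So by \eqref{inner} we can recolour finitely many vertices to make each component $K$ of $A\setminus\partial A$ monochromatic. No edge of $\partial A$ is a free face, so every vertex of $\partial A$ is adjacent to some $K$. Hence both colours occur among the components.

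Crush each $K$ to a vertex and take a structure tree $S$ for the action of $H=G_A$, separating a red component from a blue one. Its edge stabilisers are finite, hence trivial. Let $\overline K$ be $K$ together with its neighbours. The set $\overline K\setminus K\subset\partial A$ is infinite, since $X$ is one-ended. For each vertex $s$ of $S$ that is the image of a component, define the \emph{piece}
\[A_s=\bigcup_{K\mapsto s}\overline K.\]

Each vertex of $\partial A$ lies in finitely many pieces, and $\partial A/H$ is finite. So $H_s\cap H_{s'}$ has finitely many orbits on $A_s\cap A_{s'}\cap\partial A$. Taking $s=s'$ shows that $H_s\neq1$. Taking $s\neq s'$ shows that distinct pieces have finite intersection. There are at least two pieces, so each $H_s$ is a proper subgroup of $H$. The $H_s$, taken over suitable orbit representatives, are factors of a free product decomposition of $H$. Therefore
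\begin{equation}\label{drop}
\sum(\rk H_s)^2<(\rk H)^2.
\end{equation}

\smallskip
\emph{The new walls.} Replace the hyperplane of $A$ by the walls $\{A_s,A_s^*\}$, and do the same $G$-equivariantly throughout its orbit. Keep the other hyperplanes as walls. Every wall thus has a parent hyperplane, and we count walls with multiplicity. Order their sides by inclusion modulo finite sets.

The stabiliser of a wall is finitely generated and has finitely many orbits on the edges that the wall cuts. Enlarge these edges, equivariantly, to a connected subgraph on which the stabiliser still has finitely many orbits. Each vertex lies in finitely many of these subgraphs, and walls with disjoint subgraphs are nested. So only finitely many walls separate two given vertices, and there are finitely many orbits of crossing pairs.

We claim that walls can cross only if their parents do. Pieces of the same halfspace do not cross. A halfspace $B$ with $B\subsetneq A$ or $B\subset A^*$ is either contained in $A_s$ or disjoint from it, and so is every subset of $B$. Up to symmetry, this leaves the pieces of $A$ and of a translate $A'$ with $(A')^*\subsetneq A$.

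Let $K_0\supset(A')^*$ and $K_0'\supset A^*$ be components for $A$ and $A'$ respectively, lying in pieces $P$ and $P'$. Note that $\partial A'\subset\overline{K_0}$ and $\partial A\subset\overline{K_0'}$. A vertex outside $P\cup P'$ would lie in components $K\neq K_0$ and $K'\neq K_0'$. Since $K$ misses $\overline{K_0}$, we have $K\subset K'$, and by symmetry $K=K'$. Then the infinite set $\overline K\setminus K$ lies in $\partial A'\subset P$, so $K$ belongs to the piece $P$, a contradiction. Thus $P^*$ and $(P')^*$ are disjoint. Modulo finite sets, the other pieces of $A$ lie in $P^*$ and those of $A'$ lie in $(P')^*$. This proves the claim, so no three walls cross pairwise.

Next we check that intervals are finite. By \eqref{inner}, every vertex of a side $W$ is within distance 1 of a halfspace of $X$ contained in $W$. For each side $U$, choose a halfspace $B\subset U$ and a vertex $v_U\in B\setminus\partial B$. If $v_U\in W^*$, then some halfspace inside $W^*$ meets $B$, so $U\cap W^*$ is infinite by (a). Hence $U\leq W\leq V$ forces $W$ to separate $v_U$ from $v_{V^*}$. So intervals are finite, even when counted with multiplicity.

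\smallskip
\emph{The new complex.} Duality now gives an action of $G$ on a CAT(0) square complex $X'$ with finitely many orbits of squares. To see that it is free, take $g\neq1$. An axis of $g$ in $X$ crosses some hyperplane, and among three translates of this hyperplane two are disjoint. So each of its halfspaces $B$ satisfies $g^mB\subsetneq B$ for some $m\neq0$, and the difference contains the infinite set $\partial B$. If this hyperplane was replaced, conjugate so that $B=A$. Then $g^mA\subset A_s\subset A$ for some $s$, whence $g^{2m}A_s<A_s$. In either case a power of $g$ maps a halfspace of $X'$ properly into itself, so $g$ fixes no point.

Each hyperplane of $X'$ comes from finitely many walls. Its halfspace stabiliser is thus a free group containing the corresponding $H_s$ or $G_B$ with finite index, and so has no greater rank. By \eqref{drop}, $c(X')<c(X)$. Finally take a finite connected subcomplex of $X'/G$ containing all the squares and loops generating $G$. Only vertices and edges are omitted, so its fundamental group is $G$. This contradicts the choice of $X$.
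\end{proof}

\subsection{Colouring the hyperplanes}

\begin{prop}\label{pair}
If $G=F_2\rtimes\Z$ acts geometrically on a \textnormal{CAT(0)} square complex, then it acts freely on a pair of trees.
\end{prop}

\begin{proof}
The group is torsion free and one-ended, so take $X$ as in Proposition \ref{ends}. We show that the link of each vertex $v$ is bipartite. Let $\rho:X\setminus\{v\}\to\mathrm{Lk}(v)$ record the initial direction of the geodesic from $v$. Let $\omega\in H^1(X\setminus\{v\};\Z/2)$ be the pullback of the class that counts edges modulo 2. If $E$ is a flat plane, then $\omega$ vanishes on $E\setminus\{v\}$, because a flat through $v$ gives a circuit of four edges in the link.

We claim that $\omega$ vanishes on all loops sufficiently far from $v$. By Nielsen's theorem, a subgroup $G_0$ of index at most 2 is the fundamental group of an orientable bundle $M$ over the circle whose fibre $\Sigma$ is a one-holed torus. By the Flat Torus Theorem \cite[II.7.1]{bh}, the boundary subgroup $\Z^2$ preserves a flat in $X$. So we can choose a homotopy equivalence $M\to X/G_0$ whose lift $f:\widetilde\Sigma\times\R\to X$ takes each boundary plane into a flat.

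The surface $\widetilde\Sigma$ is a thickened tree. Choose a thickened finite subtree $D$ and an interval $I$ so that the compact set $N=D\times I$ contains $f^{-1}(v)$. As $f$ is a proper homotopy equivalence, every loop far from $v$ is homotopic in $X\setminus\{v\}$ to the image of a loop outside $N$. The complement of $N$ is homotopy equivalent to a graph with two vertices, above and below $N$, and one edge for each component of $\widetilde\Sigma\setminus D$. These components are cyclically ordered, and consecutive ones are joined by a boundary line of $\widetilde\Sigma$. So the first homology of the complement is generated by loops in boundary planes. This proves the claim.

Now let $e_1,\dots,e_k$ be the vertices of a circuit in the link. Let $A_i$ be the halfspace dual to $e_i$ that misses $v$. Distance to its hyperplane is convex, so it decreases immediately along a geodesic from $v$ to $A_i$. Hence $\rho(A_i)$ lies in the open star of $e_i$. By (a) and (b), outside any given ball we can choose vertices $w_i\in A_i\cap A_{i+1}$ and paths in $A_i$ from $w_{i-1}$ to $w_i$, with indices modulo $k$. The image of the resulting loop under $\rho$ is homotopic to the circuit. By the claim, $k$ is even.

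The links are also connected, since $X$ is one-ended and its halfspaces are infinite. Each link therefore has exactly two proper 2-colourings. A colouring at one vertex determines one at each neighbour, consistently around every square. As $X$ is simply connected, its edges can be 2-coloured so that adjacent sides of each square differ, and this colouring is unique up to exchanging the colours.

Hyperplanes of the same colour are disjoint, so each colour has a dual tree, and $G$ acts on this pair of trees. The combinatorial distance in $X$ is the sum of the distances in the two trees. An element fixing a point in each tree therefore has bounded orbits in $X$, and so is trivial.
\end{proof}

Propositions \ref{notrees} and \ref{pair} together give the counterexample.

\begin{thm}\label{no}
If $\phi(x)=y$ and $\phi(y)=yxy$, then $F(x,y)\rtimes_\phi\Z$ does not act properly and cocompactly on any \textnormal{CAT(0)} square complex.\qed
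\end{thm}

\section{SQ-universality}

A group is SQ-universal if each countable group is a subgroup of one of its quotients. Groups that are virtually non-abelian free have this property \cite{pmn}. A generalised Baumslag-Solitar group is the fundamental group of a finite graph of infinite cyclic groups. We label each end of an edge by the index of the edge group there.

As in \cite[Theorem 3.2]{bk}, we pass to a quotient of the base of an HNN extension. We first enlarge the base, which removes the appeal to Edjvet's result on $BS(m,n)$.

\begin{thm}
A generalised Baumslag-Solitar group $G$ is SQ-universal unless it is $\Z$ or some $BS(1,m)$.
\end{thm}

\begin{proof}
After contracting edges, we may assume that only loops carry the label 1. We may also assume that there is at most one loop, since otherwise $G$ maps onto $F_2$. Detach one end of each edge outside a maximal tree, and give this end a new vertex carrying a copy of the old vertex group. This produces a tree of groups with fundamental group $H$. The group $G$ is a multiple HNN extension of $H$, whose stable letters conjugate vertex groups to their copies. Working outwards through the tree gives a homomorphism $\theta:H\to\mathbb Q$ that is injective on each vertex group.

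If $H$ is SQ-universal, then so is $G$. Indeed, any countable group embeds in a countable perfect group $C$, and $C$ embeds in some $H/N$. The image $Q$ of $H$ in $H/N\times\mathbb Q$ has the same commutator subgroup as $H/N$, so it contains $C$. The vertex groups embed in $Q$. The corresponding HNN extension of $Q$ is therefore a quotient of $G$ containing $C$.

The intersection of the vertex groups is central in $H$, and the quotient by it acts geometrically on the Bass-Serre tree of $H$. Call an edge proper if neither label is 1. If there are two proper edges, or one with a label greater than 2, then this tree has infinitely many ends. The quotient is then virtually non-abelian free, and we are done.

If there is no proper edge, then $G$ is $\Z$ or $BS(1,m)$. Otherwise there is just one, labelled $(2,2)$. If there is no loop, then $G$ is the Klein bottle group $BS(1,-1)$. If the proper edge is the loop, kill its edge group; if the loop is another edge, kill the vertex group at the loop. In both cases the quotient is $\Z*\Z/2$, which is SQ-universal.
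\end{proof}

\end{document}
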